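\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GAP}{{\rm GAP}}
\newcommand{\done}{{\hfill $\Box$}\medskip}

\title[Predicting the breaking point]{How well can the breaking point of a game be predicted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The probabilistic intuition predicts the winner of a biased
Maker-Breaker game from the outcome of random play. We determine the
limits of this prediction, and of every other efficient one. Fix $a$,
and consider a monotone property on a board of size $N$, given by a
circuit. It is NP-hard to tell whether Breaker wins the fair
$(a:a)$-game or Maker wins even the $(1:N^{1/(a+1)-\epsilon})$-game.
The exponent is best possible, since above it random sampling decides
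the question. With a smaller positive exponent the problem is
PSPACE-complete under randomized reductions.

The positive half rests on a winning criterion that is valid for every
monotone property. It shows that if the property has threshold
probability $p$, then Maker wins the $(a:b)$-game whenever
$b<(2pN)^{-1/a}/p$. For each fixed $a$ this is sharp up to a constant
factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set of $N$ elements, the board, and let $\F$ be an
increasing family of subsets of $X$. Maker and Breaker claim free
elements in turns until none is left, and Maker wins if her set belongs
to $\F$. A central aim of the theory of these games is to read off the
winner from $\F$ without analyzing the play; see \cite{BeckBook}. We
ask how far this is possible.

\subsection{Biased positional games}

In the $(a:b)$-game Maker moves first and claims $a$ elements per turn,
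while Breaker claims $b$. Non-integer biases are rounded down. Extra
elements never harm a player, so a strategy may claim fewer elements
than allowed. For a given $a$, the {\em breaking point} is the least
$b$ for which Breaker wins. The basic general criterion is Beck's
biased form of the Erd\H{o}s-Selfridge Theorem.

\begin{theorem}[Beck~\cite{Beck}]\label{ESB}
If $\sum_{S\in\mathcal S}(1+a)^{-|S|/b}<1$, then in the $(a:b)$-game
Maker can claim an element of every $S\in\mathcal S$.
\end{theorem}

Let $X_p$ contain each element of $X$ independently with probability
$p$, and put $\mu_p(\F)=\Pr(X_p\in\F)$. For nontrivial $\F$, the
{\em threshold} $p_c$ is defined by $\mu_{p_c}(\F)=1/2$. The
{\em probabilistic intuition}, which goes back to Chv\'atal and
Erd\H{o}s \cite{CE}, puts the breaking point near $1/p_c$.

\subsection{Predicting the breaking point}

On the edges of $K_n$ and with $a=1$, the intuition is asymptotically
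correct for connectivity \cite{GS} and Hamiltonicity \cite{Kr}. It is
wrong by a power of $n$ for fixed cliques \cite{BL} and for clique
factors \cite{LN}. Balogh, Martin and Pluh\'ar \cite{BMP} found an
extreme failure. Having diameter $2$ has threshold $n^{-1/2+o(1)}$, yet
Breaker wins the $(1:1)$-game. They also showed that acceleration
repairs part of the damage, as Maker wins the
$(2:n^{1/8-o(1)})$-game. For diameter $d\ge3$ and $a=1$, Barkey et al.\
\cite{Rainbow} recently proved that the breaking point has order
$n^{1-1/\lceil d/2\rceil}$, against a prediction of $n^{1-1/d+o(1)}$.

One may hope for a corrected rule that covers all monotone properties,
at least up to a factor $N^{o(1)}$. Deciding the winner of a
$(1:1)$-game is PSPACE-complete \cite{Schaefer}, even for winning sets
of size $4$ \cite{Galliot}, but that concerns the exact breaking point
and does not exclude such a rule.

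We consider a much cruder task. In the problem $\GAP(a,B)$, where
$B=B(N)$, the input is a Boolean circuit with $N$ inputs that accepts an
increasing family $\F$. We are promised that one of the following holds,
and must say which:
\begin{itemize}
\item Breaker wins the fair $(a:a)$-game;
\item Maker wins the $(1:B)$-game, and hence also the $(a:B)$-game.
\end{itemize}
The next two theorems are our main results.

\begin{theorem}\label{sharp}
Fix an integer $a\ge1$ and $0<\epsilon<1/(a+1)$.\\
(i) $\GAP(a,\,8aN^{1/(a+1)}\ln N)$ can be solved in randomized
polynomial time, by testing whether random sets belong to $\F$.\\
(ii) $\GAP(a,\,N^{1/(a+1)-\epsilon})$ is NP-hard.
\end{theorem}

\begin{theorem}\label{pspace}
For every $a\ge1$ there is a $c>0$ such that $\GAP(a,N^c)$ is
PSPACE-complete under randomized polynomial-time reductions.
\end{theorem}

Thus, unless ${\rm NP}\subseteq{\rm BPP}$, no efficient method achieves
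a better exponent in this problem than the probabilistic intuition.
Theorem~\ref{pspace} also excludes many inefficient methods. Unless
PSPACE equals the counting hierarchy, no quantity computable in that
hierarchy gives the breaking point within a factor $N^{o(1)}$. This
covers thresholds, influences, and whatever can be built from them by a
bounded number of maxima, minima and averages over subsets of the board.

We know of no earlier result of this kind for the breaking point. For
other PSPACE-hard quantities, inapproximability was derived from proof
systems by Condon, Feigenbaum, Lund and Shor \cite{CFLS}. Our hard games
are given by circuits. We make no claim for games given by a list of
winning sets, or for isomorphism-invariant graph properties.

\subsection{Probabilistic intuition}

Theorem~\ref{sharp}(i) comes from the following criterion. It shows that
the effect of acceleration seen in \cite{BMP} is a general phenomenon.

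\begin{theorem}\label{accel}
Let $\F$ be increasing and $0<p<1$. Maker wins the $(a:b)$-game if
$$ pN\left(1-(1-p)^b\right)^a<\mu_p(\F). $$
In particular, she wins if $b<(2p_cN)^{-1/a}/p_c$. She also wins if
$a\ge\log_2(2N)$ and $b\le1/(2p_c)$.
\end{theorem}

\noindent\textbf{Remark.} For fixed $a$ the bound on $b$ is best possible
up to a constant factor. Take $k$ groups of $a+1$ boxes, all disjoint
and of size $s$, and require Maker to meet every box of some group. Then
$p_c=\Theta(k^{-1/(a+1)}/s)$, so the bound is $\Theta(s)$. Breaker wins
the $(a:as)$-game by claiming a whole box in each group that Maker
enters.\medskip

For diameter $d$, Theorem~\ref{accel} gives a win for Maker up to
$b=n^{1-1/d-(1+1/d)/a-o(1)}$. Breaker wins with $b=O(n^{1-1/d})$ for
fixed $a$ and $d\ge3$ \cite{BMP}, so the exponent tends to the predicted
one as $a$ grows.

The intuition can also be restored without raising Maker's rate of play.
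Say that she has {\em credit} $L$ if she may claim any number of elements
in a turn, provided that she owns at most $a(t+L)$ after her
$t^{\rm th}$ turn. (Games in which Breaker may save moves are studied in
\cite{Budget}.)

\begin{theorem}\label{credit}
Let $\F$ be increasing and nontrivial, let $0<p<1$, and suppose that
$\kappa=(1-p)^{-b}-1$ is less than $a$. Then Maker wins the $(a:b)$-game
with credit
$$ L=1+\left\lfloor\frac{\ln(pN/\mu_p(\F))}{\ln(a/\kappa)}\right\rfloor. $$
\end{theorem}

The condition says that $1-p>(1+a)^{-1/b}$. So the limiting density is
that of Theorem~\ref{ESB}, and the true probability replaces the union
bound. For example, if $p_c\le1/2-\epsilon$, then Maker wins the
$(1:1)$-game with credit $O(\epsilon^{-1}\ln N)$.

The potential in both proofs is the probability of losing under random
play. Peres, Schramm, Sheffield and Wilson \cite{PSSW} used it for
random-turn games. The closest earlier work is that of Nenadov
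\cite{Nenadov}, who combined it with the Poincar\'e inequality to show
that Picker wins Picker-Chooser games with bias $\Omega(1/p_c)$. The
estimates in Lemma~\ref{gain} are essentially his.

Section~2 develops three auxiliary games. Section~3 contains the proofs
of Theorems~\ref{accel} and \ref{credit}, and Section~4 those of
Theorems~\ref{sharp} and \ref{pspace}.

\section{Auxiliary games}

We use two elementary observations repeatedly.

First, take a family of disjoint sets, each of size at least $a+1$, that
Maker has not yet touched. In the $(a:a)$-game Breaker can
\textbf{protect} this family. Whenever Maker enters a set in which he has
no element, he replies by claiming one. This costs at most one reply for
each element she claims in these sets, and she never owns a whole set.

Second, suppose that some sets carry nonnegative weights, and that each
element Breaker claims multiplies the weights of the sets containing it
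by $2^{1/\beta}$. Suppose that the sets containing any one free element
have total weight at most $w$. Then his next $\beta$ elements raise the
total weight by at most
\begin{equation}\label{weight}
\sum_{i=0}^{\beta-1}\left(2^{1/\beta}-1\right)2^{i/\beta}w=w.
\end{equation}

\subsection{Commitment game}

In this game Breaker can keep alive any one of $2^\ell$ words by fair
play. Even with a large bias, he can keep alive only a short list.

\begin{lemma}\label{commit}
Fix $a\ge1$ and $0<\epsilon<1/(a+1)$. For every large $\ell$ there is a
board $Y$ with $\ell\le|Y|\le\ell^{O(1)}$, an increasing family of
{\em binding} subsets of $Y$, and for each word $w\in\{0,1\}^\ell$ a
family $\T_w$ of disjoint $(a+1)$-subsets of $Y$, with the following
properties. Call $w$ {\em alive} for $M\subseteq Y$ if $M$ contains no
member of $\T_w$.\\
(i) In time $\ell^{O(1)}$ one can decide whether $M$ is binding and, if it
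is, list all alive words.\\
(ii) As second player with bias $1$ against bias
$b\le|Y|^{1/(a+1)-\epsilon}$, Maker can claim a binding set within $|Y|$
moves.
\end{lemma}

\noindent\textbf{Remark.} We call the strategy in (ii) \textbf{playing as
COMMIT-Maker}. The code below and its decoding are due to Parvaresh and
Vardy \cite{PV}; see also \cite{GUV}. Maker's random play follows
Bednarska and {\L}uczak \cite{BL}.\medskip

\noindent{\bf Proof of Lemma~\ref{commit}.}
Let $m=a\lceil5/\epsilon\rceil$, and let $\lambda$ be the least power of
$2$ greater than $m\ell$. Put $h=\lambda^{m-1}$ and $q=\lambda^m$, so that
$$ mh\ell<q\qquad\mbox{and}\qquad h^m=q^{m-1}. $$
Let $H=\mathbb F_q^{m/a}$ and $P=|H|$, and identify $\mathbb F_q^m$ with
$H^a$. The board is $Y=\mathbb F_q\times\{0,\ldots,a\}\times H$. For
$y\in\mathbb F_q$, $x\in H$ and $g=(g_1,\ldots,g_a)\in H^a$, define the
{\em tuple}
$$ T(y,x,g)=\{(y,0,x),(y,1,x+g_1),\ldots,(y,a,x+g_a)\}. $$
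A tuple determines $(y,x,g)$, and the $P$ tuples belonging to one pair
$(y,g)$ are disjoint. The pair $(y,g)$ is {\em open} if $M$ contains none
of its tuples. We call $M$ binding if fewer than $q^{m-1}$ pairs are open.

Fix an irreducible polynomial $E$ of degree $\ell$ over $\mathbb F_q$.
Given a word $w$, let $f$ be the polynomial of degree less than $\ell$
with coefficient sequence $w$, and put $f_i=f^{h^i}\bmod E$. Set
$$ C_w(y)=(f_0(y),\ldots,f_{m-1}(y)),\qquad
   \T_w=\{T(y,x,C_w(y)):y\in\mathbb F_q,\ x\in H\}. $$
Thus $w$ is alive iff all the pairs $(y,C_w(y))$ are open.

(i) We find the open pairs by inspecting all tuples. If there are fewer
than $h^m$, linear algebra gives a nonzero polynomial $Q$ in $m$
variables, of degree less than $h$ in each, that vanishes at every $g$
occurring in an open pair. Let $w$ be alive. Then
$Q(f_0,\ldots,f_{m-1})$ vanishes on $\mathbb F_q$ and has degree less than
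$mh\ell<q$, so it is the zero polynomial. Hence, in the field of
polynomials modulo $E$, the element $f$ is a root of
$$ Q^*(z)=Q(z,z^h,\ldots,z^{h^{m-1}}). $$
Distinct monomials of $Q$ give distinct powers of $z$. So $Q^*$ is
nonzero, and its degree is less than $h^m=\ell^{O(1)}$. We compute its
roots and keep those that are alive words. In characteristic $2$, both $E$
and these roots can be found in deterministic polynomial time
\cite{Shoup, Berlekamp}.

(ii) Put $\alpha=(q/P)^{1/(a+1)}$. Since $|Y|=(a+1)qP$ and
$P^\epsilon\ge q^5$,
\begin{equation}\label{alphab}
\alpha b\le\left((a+1)q^2\right)^{1/(a+1)}|Y|^{-\epsilon}\le q^{-3}.
\end{equation}
The game is finite and has perfect information. So it suffices to beat
each fixed deterministic strategy of Breaker with positive probability.

Give the elements of $Y$ independent uniform labels from $[0,1]$. Maker
tries the first $\tau=\lfloor2\alpha|Y|\rfloor\le|Y|/2$ elements in order
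of their labels, one per turn. If Breaker already owns the element, it is
{\em blocked} and she passes. Otherwise she claims it. Given the history,
her next attempt is uniform among at least $|Y|/2$ elements, of which
Breaker owns at most $b\tau$. So the expected number of blocked elements
is at most $8\alpha^2b|Y|$. With probability at least $1/2$, at most
$16\alpha^2b|Y|$ elements are blocked.

Let $R$ be the set of elements with label at most $\alpha$. The number of
tuples of a given pair that lie in $R$ is binomial with mean
$\alpha^{a+1}P=q$. Also $\alpha P\ge q$. By Chernoff's bound, with
probability $1-o(1)$ every pair has at least $q/2$ tuples in $R$, and $R$
has at most $2\alpha P$ elements in each set $\{y\}\times\{i\}\times H$.

Suppose that all these events occur. Then $|R|\le\tau$, so Maker has tried
all of $R$. Each open pair therefore has at least $q/2$ tuples in $R$ that
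contain a blocked element. Any element lies in at most $(2\alpha P)^a$
tuples inside $R$. Since $(\alpha P)^{a+1}=q^{m+1}$, the number of open
pairs is at most
$$ \frac{16\alpha^2b|Y|(2\alpha P)^a}{q/2}
   =2^{a+5}(a+1)\,\alpha b\,q^{m+1}. $$
By (\ref{alphab}), this is less than $q^{m-1}$ for large $\ell$.\done

\subsection{Challenge game}

In the next game fair play eventually gives Breaker one of the sets $S_r$.
Even with a large bias, however, he cannot secure any of them early.

\begin{lemma}\label{challenge}
Fix $a$ and $A$, let $s$ be large, and let $u$ be an integer with
$s\le u\le s^A$. In randomized time $s^{O(1)}$ one can construct a board
$Z$, a partition of $Z$ into {\em blocks} of size $2^a$, and a circuit that
computes an $s$-set $S_r\subseteq Z$ from each $r\in\{0,1\}^{(a+1)s}$, so
that the following hold with probability $1-o(1)$.\\
(i) Every set that meets all blocks contains some $S_r$.\\
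(ii) As second player with bias $1$ against bias $\beta\le s^{1/4}$, Maker
has a strategy with this property. Suppose that before one of her moves,
while Breaker has at most $u$ elements, she is handed a list of at most
$s^A$ strings. Then she claims an element of $S_r$ for every listed $r$.
\end{lemma}

\noindent\textbf{Remark.} We call the strategy in (ii) \textbf{playing as
CHALLENGE-Maker}. As in Game~4 of \cite{BMP}, sets enter the weight
function during play.\medskip

\noindent{\bf Proof of Lemma~\ref{challenge}.}
Let $D$ be the least power of $2$ with $D\ge u^2$. The board consists of
$s$ columns of size $D$, each split into blocks. Put $k=|Z|=sD$. Regard the
strings $r$ as distinct elements of the field of order $D^s$, and choose a
uniformly random polynomial of degree less than $2k$ over this field. Its
value at $r$, read as one element from each column, is $S_r$. These sets
are uniformly distributed and $2k$-wise independent.

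(i) Fix a set with exactly one element in each block, and let $\xi$ count
the strings $r$ for which it contains $S_r$. The mean of $\xi$ is
$\nu=2^{(a+1)s}2^{-as}=2^s$. Expand $(\xi-\nu)^{2k}$ into products of
centered indicators. A product has expectation zero unless every string in
it occurs at least twice. There are at most $(2k)^{2k}$ patterns of
repetition, and each contributes at most $\nu^k$. Hence
$$ \Pr(\xi=0)\le\frac{\mathbb E(\xi-\nu)^{2k}}{\nu^{2k}}
   \le\left(\frac{4k^2}{2^s}\right)^k\le4^{-k}. $$
A union bound over at most $2^k$ sets proves (i).

(ii) Call $r$ {\em heavy} for $B\subseteq Z$ if $|S_r\cap B|\ge s/2$. For a
fixed $B$ with $|B|\le u$, this has probability at most $2^su^{-s/2}$. So
the probability that some such $B$ has $u$ heavy strings is at most
$$ \left((k+1)\,2^{(a+2)s}u^{-s/2}\right)^u=o(1). $$
Assume that there is no such $B$.

Now let $B$ denote Breaker's current set. Before each move, up to and
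including the one at which the list arrives, Maker {\em activates} all
heavy strings. When the list arrives she activates its strings too, and
after that she activates no more. At most $2s^A$ strings are activated.
Each has $|S_r\cap B|\le s/2+\beta$ when it is first activated.

An active string has weight $2^{-|S_r\setminus B|/\beta}$ until Maker meets
$S_r$, and weight $0$ afterwards. She always claims a free element whose
sets have the largest total weight. By (\ref{weight}), Breaker's answer
restores at most the weight she removed. So from round to round the total
grows only through activations, and it never exceeds
$2s^A\cdot2^{1-s/(2\beta)}<1$. An active set owned entirely by Breaker would
have weight $1$. Hence Maker meets every active set.\done

\subsection{Playing on many boards}

The last lemma is a form of the known box game with resets; see
\cite{FHK}.

\begin{lemma}\label{boards}
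Let a board of size $N$ be partitioned into cells. Suppose that in each
cell Maker can achieve a given increasing goal as second player, with bias
$1$ against bias $b_1$. Then she can achieve all these goals in the
$(1:b)$-game, provided that $b\log_2(2N)\le b_1$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{boards}.}
The {\em load} of a cell is the number of elements Breaker has claimed
there since Maker's last visit. She visits a cell of largest load and makes
the move, possibly a pass, that her strategy for this cell prescribes. Give
each cell the weight $2^{{\rm load}/b}$. Her visit lowers the largest weight
$w$ to $1$, and by (\ref{weight}) Breaker then adds at most $w$. The total
is at most $N$ at the start and grows by at most $1$ in each of at most $N$
rounds. So no load ever exceeds $b\log_2(2N)\le b_1$.\done

\section{The accelerated game}

Let $M$ and $B$ be the sets of Maker and Breaker, and let $W$ contain each
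free element independently with probability $p$. Put
$$ \Phi(M,B)=\Pr(M\cup W\notin\F). $$
The {\em gain} of a free element $x$ is
$$ g(x)=\Phi(M,B)-\Phi(M\cup\{x\},B)
   =\Pr\left(M\cup W\notin\F,\ M\cup W\cup\{x\}\in\F\right). $$
Let $\gamma(M,B)$ be the largest gain, or $0$ if no element is free.

\begin{lemma}\label{gain}
Let $\kappa=(1-p)^{-b}-1$. In every position,\\
(i) $\gamma\ge\Phi(1-\Phi)/(pN)$;\\
(ii) if Breaker claims at most $b$ elements, then $\Phi$ increases by at
most $\kappa\gamma$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{gain}.}
Let $I_x$ be the probability that changing the membership of $x$ in $W$
changes whether $M\cup W\in\F$. Then $g(x)=(1-p)I_x$. The Poincar\'e
inequality for product measures \cite[Chapter~8]{OD} states that
$\Phi(1-\Phi)\le p(1-p)\sum_xI_x$. This gives (i).

For (ii), conditioning on whether $x\in W$ shows that
$$ \Phi(M,B\cup\{x\})-\Phi(M,B)=\frac{p}{1-p}\,g(x). $$
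Giving $j$ elements to Breaker amounts to conditioning $W$ on an event of
probability $(1-p)^j$. Afterwards every gain is at most
$(1-p)^{-j}\gamma$. So the total increase is at most
$\sum_{j=0}^{b-1}p(1-p)^{-j-1}\gamma=\kappa\gamma$.\done

Write $\sigma=\mu_p(\F)>0$. In both proofs below Maker ensures that
$\Phi\le1-\sigma$ after every round. This suffices, because
$\Phi\in\{0,1\}$ when the board is exhausted. If $\Phi=0$ at some point,
then $M\in\F$ already, so we assume that $\Phi>0$.

\subsection{Proof of Theorem~\ref{accel}}

Put $\theta=\kappa/(1+\kappa)=1-(1-p)^b$. Consider a turn of Maker that
starts with potential $\Phi\le1-\sigma$. She imagines claiming elements one
at a time, always choosing one of largest gain. Let $G_j$ be the total gain
of the first $j$ choices, and let $\gamma_j$ be the largest gain after them.
Then $G_{j+1}=G_j+\gamma_j$, and Lemma~\ref{gain}(i) gives
$G_1\ge\Phi\sigma/(pN)$.

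We claim that $\kappa\gamma_j\le G_j$ for some $j\in\{1,\ldots,a\}$.
Otherwise $G_{j+1}>G_j/\theta$ for all these $j$, and we get the
contradiction
$$ \Phi\ge G_{a+1}>\frac{\Phi\sigma}{pN\theta^a}>\Phi. $$
Maker claims the first $j$ elements for such a $j$. By
Lemma~\ref{gain}(ii), the potential after Breaker's answer is at most
$\Phi-G_j+\kappa\gamma_j\le\Phi$. This proves the criterion. The two special
cases follow by taking $p=p_c$ and using $\theta\le pb$.\done

\subsection{Proof of Theorem~\ref{credit}}

Put $\rho=\kappa/a<1$. A position has {\em level} $i$ if
$\rho^i<\gamma/\Phi\le\rho^{i-1}$. As long as $\Phi\le1-\sigma$, the level
lies in $\{1,\ldots,L\}$ by Lemma~\ref{gain}(i).

Maker keeps a counter for each level, initially $0$. During her turn she
looks at the counter of the current level. If it is less than $a$, she
increases it by one, claims an element of largest gain, and repeats. If it
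equals $a$, she resets it to $0$ and ends her turn. After $t$ turns she owns
at most $at+aL$ elements.

A claim at level $i$ multiplies $\Phi$ by at most $1-\rho^i$. A turn of
Breaker that starts at level $i$ multiplies it by at most
$1+\kappa\rho^{i-1}=1+a\rho^i$. The counters assign to each such turn $a$
earlier claims at the same level, and no claim is assigned twice. Since
$(1-\rho^i)^a(1+a\rho^i)\le1$, the potential never exceeds its initial value
$1-\sigma$.\done

\section{Results on the breaking point}

\subsection{Proof of Theorem~\ref{sharp} -- the algorithm}

We may assume that $N\ge10$. Let $p=N^{-1/(a+1)}/(4a)$ and
$$ \pi=\max_{x\in X}\Pr(X_p\cup\{x\}\in\F). $$
We show that $\pi\ge0.9$ in Maker's case and $\pi<0.8$ in Breaker's case.
Then $O(\ln N)$ samples for each $x$ distinguish the cases with high
probability.

Suppose that Maker wins the $(1:b)$-game with
$b=\lfloor8aN^{1/(a+1)}\ln N\rfloor$, and let $x$ be her winning first move.
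Breaker now moves first on $X\setminus\{x\}$, and his goal is the increasing
family $\mathcal G=\{B:X\setminus B\notin\F\}$. He cannot achieve it. Apply
Theorem~\ref{accel} with the roles reversed and with density $1-p$. This
gives
$$ \Pr(X_p\cup\{x\}\notin\F)=\mu_{1-p}(\mathcal G)
   \le N(1-p)^{b+1}\le1/N. $$
Hence $\pi\ge0.9$.

Now suppose that $\pi\ge0.8$, with the maximum attained at $x$. In the
$(a:a)$-game Maker starts by claiming $x$. After Breaker's answer, a random
completion of her set wins with probability at least $0.8-ap>1/2$. Since
$pN(ap)^a<1/2$, she wins by Theorem~\ref{accel}. So $\pi<0.8$ whenever
Breaker wins the $(a:a)$-game.\done

\subsection{Proof of Theorem~\ref{sharp} -- hardness}

Take a Boolean formula in $\ell$ variables, where we may assume that $\ell$
is large. Play on the board $Y$ of Lemma~\ref{commit}. Let $\F$ consist of
the binding sets for which no satisfying assignment is alive. This family
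is increasing. By Lemma~\ref{commit}(i), a circuit for it can be built in
polynomial time.

If $w$ satisfies the formula, then Breaker wins the $(a:a)$-game by
protecting $\T_w$. If the formula is unsatisfiable, then every binding set
belongs to $\F$. In that case Maker wins the
$(1:|Y|^{1/(a+1)-\epsilon})$-game by playing as COMMIT-Maker.\done

\subsection{Proof of Theorem~\ref{pspace} -- the game}

The problem is in PSPACE, since a game has at most $N$ moves. For hardness,
we let Breaker play the prover in an interactive proof.

We use Shamir's protocol for quantified Boolean formulas \cite{Shamir}, in
the version of Shen \cite{Shen}, which works over any finite field. For a
formula $\Psi$ of size $n$ there are $T,d\le n^{O(1)}$ as follows. A
{\em transcript} is a sequence $(m_1,r_1,\ldots,m_T,r_T)$, where each
{\em message} $m_j$ is a univariate polynomial of degree at most $d$ and each
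{\em challenge} $r_j$ is a field element. Whether a transcript is
{\em accepted} can be decided in polynomial time. Moreover:
\begin{itemize}
\item If $\Psi$ is true, then each message can be chosen as a function of the
earlier challenges so that the transcript is always accepted.
\item If $\Psi$ is false, then some sequences $(m_1,r_1,\ldots,m_j,r_j)$ are
{\em doomed}. The empty sequence is doomed, and no doomed transcript is
accepted. For every doomed sequence with $j<T$ and every next message, all
but at most $d$ {\em exceptional} challenges give a doomed sequence again.
\end{itemize}
(A sequence is doomed if one of the verifier's checks has failed or the
prover's current claim is false.)

Assume that $n$ is large, and use the field of order $2^{(a+1)n}$. Encode
all initial segments of transcripts as distinct words of a common length
$\ell$, where $n\le\ell\le n^{O(1)}$. Take $Y$ from Lemma~\ref{commit} with
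$\epsilon=1/(2a+2)$. Take $Z$ from Lemma~\ref{challenge} with $s=n$ and
$u=n|Y|$. Here $A$ is a constant so large that $n^A$ exceeds $u$, and also
exceeds $d$ times the number of alive words of any binding set. The choice of
$Z$ is the only random step, and we assume that it succeeds.

The board consists of $T|Z|+T+a+1$ disjoint copies of $Y\cup Z$, called
cells. Thus $N\le n^{O(1)}$. A transcript {\em survives} a set $M$ if
\begin{itemize}
\item for each $j\le T$ there is a cell in which the word
$(m_1,r_1,\ldots,r_{j-1},m_j)$ is alive and $M$ misses $S_{r_j}$, and
\item the whole transcript is an alive word in some cell.
\end{itemize}
Let $M\in\F$ iff $M$ is binding in every copy of $Y$ and no accepted
transcript survives $M$. This family is increasing. To test membership, we
check that $M$ is binding in every cell, list the alive words, and examine
each listed transcript. So a circuit for $\F$ can be built in polynomial time.

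\subsection{Proof of Theorem~\ref{pspace} -- Breaker's strategy}

Let $\Psi$ be true. Breaker plays the $(a:a)$-game in $T+1$ stages.

At the start of stage $j\le T$ he knows $r_1,\ldots,r_{j-1}$, and he takes the
prover's message $m_j$. He {\em opens} a new cell, in which neither player has
an element. For the rest of the game he protects the blocks of this cell and
its family $\T_w$, where $w=(m_1,r_1,\ldots,m_j)$. All protected sets are
disjoint, so he can protect them simultaneously.

In each turn he first makes the required replies. He uses each remaining move
to claim an element of a block of the current cell that he has not yet met.
Such a block is entirely free. Once he has met all these blocks, he owns some
$S_{r_j}$ by Lemma~\ref{challenge}(i). The next stage begins at once, even in
the middle of a turn. In stage $T+1$ he opens one more cell and protects
$\T_w$ there, where $w$ is the whole transcript.

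It remains to check that a new cell is always available. An element that Maker
claims in an unopened cell needs no reply. So, before the last stage, it lets
Breaker meet a new block in the same round. He has at most $T|Z|$ blocks to
meet. Hence, until the last cell is opened, Maker claims at most $T|Z|+a$
elements in unopened cells. There are $T|Z|+T+a+1$ cells and Breaker needs only
$T+1$, so he can follow the strategy.

The resulting transcript is accepted and survives. Thus Breaker wins.

\subsection{Proof of Theorem~\ref{pspace} -- Maker's strategy}

Let $\Psi$ be false. Maker has the following increasing goal in each cell. Her
set should be binding. Also, whenever an alive word consists of a doomed
sequence and a next message, she should meet $S_r$ for each of its exceptional
challenges $r$.

Suppose that she achieves this in every cell, and take a surviving transcript.
If its first $j-1$ rounds form a doomed sequence, then $r_j$ is not exceptional,
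so its first $j$ rounds form one too. By induction the transcript is doomed,
and hence it is not accepted. So Maker's set belongs to $\F$.

Consider one cell, with Maker as second player against the bias
$b_1=\lfloor\frac12n^{1/(2a+2)}\rfloor$. She plays her odd moves in $Y$ as
COMMIT-Maker and her even moves in $Z$ as CHALLENGE-Maker. In each part she
faces bias at most $2b_1$, and
$$ 2b_1\le\min\left\{|Y|^{1/(2a+2)},\ n^{1/4}\right\}. $$
So both strategies apply. Within $|Y|$ moves in $Y$ she has a binding set. At
her next move in $Z$, Breaker has at most $2|Y|b_1\le u$ elements. She now
hands CHALLENGE-Maker the exceptional challenges of all alive words that consist
of a doomed sequence and a next message. There are at most $n^A$ of them, and no
word can become alive later. By Lemma~\ref{challenge}(ii), she achieves her goal
in this cell.

By Lemma~\ref{boards}, Maker wins the $(1:b)$-game on the whole board with
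$b=\lfloor b_1/\log_2(2N)\rfloor$. Since $N\le n^{O(1)}$, we have $b\ge N^c$ for
some $c=c(a)>0$. This completes the proof.\done

\begin{thebibliography}{99}

\bibitem{BMP} J. Balogh, R. Martin and A. Pluh\'ar, The diameter game,
{\em Random Structures Algorithms} {\bf 35} (2009), 369--389.

\bibitem{Rainbow} J. Barkey, B. Borchardt, D. Clemens, M. Maksimovi\'c,
M. Mikala\v{c}ki and M. Stojakovi\'c, Rainbow connectivity Maker-Breaker game,
arXiv:2603.09770.

\bibitem{Beck} J. Beck, Remarks on positional games I, {\em Acta Math. Acad.
Sci. Hungar.} {\bf 40} (1982), 65--71.

\bibitem{BeckBook} J. Beck, {\em Combinatorial Games: Tic-Tac-Toe Theory},
Cambridge University Press, 2008.

\bibitem{BL} M. Bednarska and T. {\L}uczak, Biased positional games for which
random strategies are nearly optimal, {\em Combinatorica} {\bf 20} (2000),
477--488.

\bibitem{Berlekamp} E. R. Berlekamp, Factoring polynomials over large finite
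fields, {\em Math. Comp.} {\bf 24} (1970), 713--735.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games,
{\em Ann. Discrete Math.} {\bf 2} (1978), 221--229.

\bibitem{CFLS} A. Condon, J. Feigenbaum, C. Lund and P. Shor, Probabilistically
checkable debate systems and nonapproximability of PSPACE-hard functions,
{\em Chicago J. Theoret. Comput. Sci.} (1995), Article 4.

\bibitem{FHK} A. Ferber, D. Hefetz and M. Krivelevich, Fast embedding of
spanning trees in biased Maker-Breaker games, {\em European J. Combin.}
{\bf 33} (2012), 1086--1099.

\bibitem{Galliot} F. Galliot, 4-uniform Maker-Breaker and Maker-Maker games are
PSPACE-complete, arXiv:2509.13819.

\bibitem{GS} H. Gebauer and T. Szab\'o, Asymptotic random graph intuition for
the biased connectivity game, {\em Random Structures Algorithms} {\bf 35}
(2009), 431--443.

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan, Unbalanced expanders and
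randomness extractors from Parvaresh-Vardy codes, {\em J. ACM} {\bf 56} (2009),
Article 20.

\bibitem{Kr} M. Krivelevich, The critical bias for the Hamiltonicity game is
$(1+o(1))n/\ln n$, {\em J. Amer. Math. Soc.} {\bf 24} (2011), 125--131.

\bibitem{LN} A. Liebenau and R. Nenadov, The threshold bias of the clique-factor
game, arXiv:2002.02578.

\bibitem{Budget} S. L\"uderssen, F. Nie{\ss}en and S. Rathke, Maker Breaker games
on a budget, arXiv:2609.38138.

\bibitem{Nenadov} R. Nenadov, Probabilistic and game thresholds,
arXiv:2610.30730.

\bibitem{OD} R. O'Donnell, {\em Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\bibitem{PV} F. Parvaresh and A. Vardy, Correcting errors beyond the
Guruswami-Sudan radius in polynomial time, {\em Proc. 46th FOCS} (2005),
285--294.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, Random-turn
Hex and other selection games, {\em Amer. Math. Monthly} {\bf 114} (2007),
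373--387.

\bibitem{Schaefer} T. J. Schaefer, On the complexity of some two-person
perfect-information games, {\em J. Comput. System Sci.} {\bf 16} (1978),
185--225.

\bibitem{Shamir} A. Shamir, IP $=$ PSPACE, {\em J. ACM} {\bf 39} (1992),
869--877.

\bibitem{Shen} A. Shen, IP $=$ PSPACE: simplified proof, {\em J. ACM} {\bf 39}
(1992), 878--880.

\bibitem{Shoup} V. Shoup, New algorithms for finding irreducible polynomials over
finite fields, {\em Math. Comp.} {\bf 54} (1990), 435--447.

\end{thebibliography}

\end{document}
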